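\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A sharp blowup criterion for periodic gCLM]{The Periodic Generalized Constantin--Lax--Majda Equation:\\ A Sharp Criterion for Blowup and Global Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every transport parameter \(a>0\), we decide between finite-time blowup
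and global regularity of the periodic generalized Constantin--Lax--Majda
equation for all smooth mean-zero data with one negative arc and one positive
arc. The outcome depends only on the order \(k\) to which the datum vanishes
at the left endpoint of the negative arc. The solution blows up if \(ak<1\)
and is globally smooth if \(ak\geq1\). No symmetry or smallness is assumed.
For smooth data, this sharpens the criteria of Hou, Qin, and Song to a
necessary and sufficient condition and removes their restriction
\(a\geq1/2\). The regularity proof rests on a Koebe distortion estimate for
the flow on a slowly shrinking interval of particles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the generalized Constantin--Lax--Majda (gCLM) equation
\begin{equation}\label{eq:gclm}
 \omega_t+au\omega_x=u_x\omega,\qquad u_x=H\omega,\qquad u(t,0)=0,
 \qquad x\in\T=\mathbb R/(2\pi\mathbb Z),
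\end{equation}
with \(a>0\) and smooth real data of mean zero. Here \(H\) is the periodic
Hilbert transform, and we write \(T_*\) for the maximal lifespan. The aim is
to find exactly when transport is strong enough to prevent the singularity
that stretching would produce.

Hou, Qin, and Song \cite{HQS} recently gave two criteria for odd data that
are nonpositive on \((0,\pi)\). For \(0<a<1\), the solution blows up if
\(\omega_0<0\) on \((0,\pi)\) and \(\int_0^\pi|\omega_0|^{-a}\dd x<\infty\)
\cite[Theorem~1.1]{HQS}. For \(a\geq1/2\), it is global if
\(\omega_0=O(x^{1/a})\) at the origin and \(H\omega_0\leq0\) at the zeros in
\((0,\pi)\) \cite[Theorem~1.4]{HQS}. The two criteria meet when
\(a\geq1/2\) and the datum vanishes to the same order at \(0\) and \(\pi\)
\cite[Remark~1.5]{HQS}. We show that the order at a single zero decides the
question, for every \(a>0\) and without oddness.

\subsection{The sharp threshold}

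The \emph{order} of \(\omega_0\) at a point is the least \(j\) for which
\(\omega_0^{(j)}\) is nonzero there. It is \(\infty\) if all derivatives
vanish.

\begin{theorem}[Blowup or global regularity]\label{thm:main}
Let \(a>0\), and let \(\omega_0\in C^\infty(\T)\) be real with mean zero.
Suppose that each of the sets \(\{\omega_0<0\}\) and \(\{\omega_0>0\}\) is a
nonempty arc. Let \(k\) be the order of \(\omega_0\) at the left endpoint of
the negative arc.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(ak<1\), then \(T_*<\infty\) and
\(\limsup_{t\uparrow T_*}\|\omega(t)\|_\infty=\infty\).
\item If \(ak\geq1\), then the solution is smooth for all \(t\geq0\).
\end{enumerate}
\end{theorem}

For example, if \(k\) is odd, the solution with datum \(-\sin^kx\) is global
exactly when \(a\geq1/k\). For \(k\geq3\), the criteria of \cite{HQS} leave
the range \(1/k\leq a<1/2\) undecided. At \(a=0\), every datum in
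Theorem~\ref{thm:main} blows up \cite{CLM}. If the distinguished zero has
infinite order, any positive amount of transport therefore removes the
singularity.

\subsection{The two criteria}

Each half of Theorem~\ref{thm:main} holds for a larger class of data. The
regularity half is the main part of the paper.

\begin{theorem}[Global regularity]\label{thm:global}
Let \(a>0\), and let \(\omega_0\in C^\infty(\T)\) be real, nonzero, and of
mean zero. Suppose that, for some \(p\in(0,2\pi)\),
\begin{equation}\label{eq:sign}
 \omega_0\geq0\ \hbox{ on }[p-2\pi,0],\qquad
 \omega_0\leq0\ \hbox{ on }[0,p],
\end{equation}
and that the order of \(\omega_0\) at \(0\) is at least \(1/a\). Let \(Z_0\)
be the component of \(\{\omega_0=0\}\) containing \(0\). If
\(H\omega_0\leq0\) at every zero of \(\omega_0\) outside \(Z_0\), then
\(T_*=\infty\).
\end{theorem}

For blowup, the inverse-vorticity moment of \cite{HQS} is needed only on the
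set that initially expands.

\begin{theorem}[Blowup from the expanding set]\label{thm:blowup}
Let \(0<a<1\), let \(\omega_0\in C^\infty(\T)\) be real, nonzero, and of mean
zero, and put \(E=\{H\omega_0>0\}\). Then
\begin{equation}\label{eq:lifespan}
 T_*\leq2\pi\left(\frac1{|E|}\int_E|\omega_0|^{-a}\dd x\right)^{1/a}.
\end{equation}
In particular, the solution blows up whenever the integral is finite.
\end{theorem}

The threshold also holds for the smooth data in the class of
\cite[Theorem~1.4]{HQS}, which may have interior zeros.

\begin{corollary}[Odd data]\label{cor:odd}
Let \(a>0\), and let \(\omega_0\in C^\infty(\T)\) be odd and nonpositive on
\((0,\pi)\), with order \(k\) at the origin. If \(ak<1\), then
\(T_*<\infty\). If \(ak\geq1\) and \(H\omega_0\leq0\) at every zero in
\((0,\pi)\), then \(T_*=\infty\).
\end{corollary}

\begin{remark}[Scope]
We do not prove global regularity for data with more than two sign changes,
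with nonzero mean, or with a zero outside \(Z_0\) at which \(H\omega_0>0\).
We treat only smooth data, whereas \cite[Theorem~1.4]{HQS} allows \(H^1\)
data in its range of \(a\).
\end{remark}

\subsection{Proof strategy}

The vorticity of each particle has time integral at most \(2\pi\). If the
inverse moment is finite on \(E\), H\"older's inequality shows that the
particles in \(E\) use up this allowance at a fixed rate. This proves
Theorem~\ref{thm:blowup}.

For Theorem~\ref{thm:global}, a finite lifespan would force the Jacobian
\(J\) of the flow to diverge at a point of \(Z_0\), say the origin. We follow
the particles with labels in a shrinking interval \((-r(t),r(t))\). By
\eqref{eq:sign}, the vorticity outside this interval induces a nearly convex
strain \(u_x\) inside it. The flow thus has nearly nonnegative Schwarzian
derivative, and a Koebe estimate gives \(rJ\leq C\) at the origin, because the
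circle has finite length. When \(ak\geq1\), the vorticity inside the interval
is at most of size \((rJ)^{1/a}\), which is negligible compared with the
strain. As a result, \(\log(1/r)\) need only grow at a small fraction of the
rate of \(\log J\), and this contradicts \(rJ\leq C\).

Without oddness, vorticity of the opposite sign can approach the interval
from the other side of the circle and spoil the convexity. Such an approach
dissipates the mass \(\|\omega\|_{L^1}\), and the dissipation controls the
resulting error.

\subsection{Related work}

The cases \(a=0\) and \(a=1\) are the models of Constantin, Lax, and Majda
\cite{CLM} and De Gregorio \cite{DG}. The family \eqref{eq:gclm} is due to
Okamoto, Sakajo, and Wunsch \cite{OSW}. On the line, smooth self-similar
blowup was constructed by Elgindi and Jeong \cite{EJ} for small \(|a|\) and by
Chen, Hou, and Huang \cite{CHH} for \(a=1\). Huang, Qin, Wang, and Wei
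\cite{HQWW} found profiles for all \(a\leq1\), and Huang and Li \cite{HL}
realized them from compactly supported smooth data. The blowup in \cite{CHH}
shows that finite length is essential in Theorem~\ref{thm:main}(ii). Huang,
Tong, and Wang \cite{HTW} studied degenerate zeros on the line and observed
new self-similar singularities numerically for \(a>0\).

On the circle, Jia, Stewart, and \v Sver\'ak \cite{JSS} and Lei, Liu, and Ren
\cite{LLR} proved stability of the De Gregorio ground states. Chen
\cite{Chen21} proved blowup for \(a\) slightly below \(1\). In \cite{Chen25}
he showed that, at \(a=1\), the vanishing order at the origin governs the
regularity of odd one-signed data. The regularity proofs in
\cite{Chen25,HQS} use positivity of weighted quadratic forms, and this is the
source of the restriction \(a\geq1/2\) in \cite{HQS}. We use no weighted
moments in the regularity proof.

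Several of our tools come from earlier work. The positivity of the force in
Lemma~\ref{lem:convex} and the planar central-force picture behind it were
found by Bauer, Kolev, and Preston \cite{BKP} for \(a=-1/2\). From \cite{HQS}
we take the convexity of \(J^{-1/(2a)}\), its use in locating the singular
particle, the transported inverse-vorticity measure, and the idea of using
mass dissipation near the second sign change. Lemma~\ref{lem:koebe} is a
variant of the real Koebe principle of one-dimensional dynamics
\cite[Chapter~IV]{dMvS}. The shrinking interval plays the same role as the
shrinking domain in the abstract Cauchy--Kovalevskaya theorem
\cite{Nirenberg}.

\subsection{Conventions and organization}

We use
\[
 Hf(x)=\frac1{2\pi}\operatorname{p.v.}\int_\T f(y)\cot\frac{x-y}2\dd y,
 \qquad \widehat{Hf}(n)=-i\sgn(n)\widehat f(n).
\]
Distance on \(\T\) is denoted by \(\dist\), and \([f]_{1/2}\) is the
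\(C^{1/2}\) seminorm. Privalov's theorem states that
\([Hf]_{1/2}\leq C[f]_{1/2}\) \cite[Chapter~III, \S13]{Zygmund}.

Section~\ref{sec:flow} collects the Lagrangian identities.
Section~\ref{sec:blowup} proves Theorem~\ref{thm:blowup}.
Section~\ref{sec:global} proves Theorem~\ref{thm:global} and then deduces
Theorem~\ref{thm:main} and Corollary~\ref{cor:odd}.

\section{Local solutions and the singular particle}\label{sec:flow}

We quote the following local theory from \cite[Propositions~3.1 and~3.2]{HQS}.

\begin{proposition}[Local solutions and continuation]\label{prop:local}
For real \(\omega_0\in C^\infty(\T)\), equation \eqref{eq:gclm} has a unique
maximal solution, which is smooth on \([0,T_*)\times\T\). It conserves the
mean and preserves oddness. If \(T_*<\infty\), then \(\omega\) is unbounded on
\([0,T_*)\times\T\).
\end{proposition}

From now on \(a>0\) and \(\omega_0\) has mean zero. Define the flow by
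\(\eta_t=au(t,\eta)\), \(\eta(0,\theta)=\theta\), and put \(J=\eta_\theta\) and
\(\Omega(t,\theta)=\omega(t,\eta(t,\theta))\). Then
\begin{equation}\label{eq:flow}
 J_t=au_x(t,\eta)J,\qquad \Omega=\omega_0J^{1/a}.
\end{equation}
In particular, the sign of the vorticity is carried by the flow. Any label
\(z\) can be moved to the origin: the function \(\omega(t,x+\eta(t,z))\) again
solves \eqref{eq:gclm}, with flow \(\eta(t,\theta+z)-\eta(t,z)\).

\begin{lemma}[Convexity and the vorticity integral]\label{lem:convex}
For every label \(\theta\), the function \(\varrho=J^{-1/(2a)}\) is convex in
\(t\), and
\begin{equation}\label{eq:phase}
 \int_0^{T_*}|\Omega(t,\theta)|\dd t\leq2\pi .
\end{equation}
\end{lemma}

\begin{proof}
Apply \(H\) to \eqref{eq:gclm}. Since \(\omega\) has mean zero,
\(H(\omega H\omega)=\frac12(u_x^2-\omega^2)\) and \(\omega_x=-Hu_{xx}\). Hence
\[
 (\partial_t+au\partial_x)u_x=\tfrac12(u_x^2-\omega^2)-aF,\qquad
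 F=-uu_{xx}-H(uHu_{xx}).
\]
Write \(u=\sum_nc_ne^{inx}\), with \(c_{-n}=\overline{c_n}\). Then
\begin{align*}
 F&=\sum_{m,n}n^2\bigl(1-\sgn(m+n)\sgn n\bigr)c_mc_ne^{i(m+n)x}\\
  &=2\sum_{m,n\geq1}\min(m,n)^2c_m\overline{c_n}e^{i(m-n)x}
   =2\sum_{j\geq1}(2j-1)\Bigl|\sum_{n\geq j}c_ne^{inx}\Bigr|^2\geq0 .
\end{align*}
Along a trajectory, \(q=u_x(t,\eta)\) and \(w=|\Omega|\) satisfy
\[
 q'=\tfrac12(q^2-w^2)-aF,\qquad w'=qw,\qquad \varrho'=-\tfrac12q\varrho .
\]
Thus \(\varrho''=(\frac14w^2+\frac a2F)\varrho\geq0\). If
\(\omega_0(\theta)=0\), then \eqref{eq:phase} is trivial. Otherwise \(w>0\),
and the angle \(\alpha=\arg(q+iw)\) stays in \((0,\pi)\). Integrating
\[
 \alpha'=\frac{qw'-wq'}{q^2+w^2}=\frac w2+\frac{aFw}{q^2+w^2}\geq\frac w2
\]
gives \eqref{eq:phase}.
\end{proof}

\begin{lemma}[The singular particle]\label{lem:singular}
If \(T=T_*<\infty\), there is a label \(z\) such that
\begin{equation}\label{eq:singular}
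 \omega_0(z)=0,\qquad u_x(t,\eta(t,z))\geq\frac2{T-t}\quad(0\leq t<T).
\end{equation}
\end{lemma}

\begin{proof}
We have \(\Omega=\omega_0\varrho^{-2}\). By Proposition~\ref{prop:local},
there are \(t_n\uparrow T\) and \(\theta_n\to z\) with
\(\varrho(t_n,\theta_n)\to0\). Fix \(0\leq s<t<T\). Convexity on \([s,t_n]\)
at the label \(\theta_n\), followed by \(n\to\infty\), gives
\[
 \varrho(t,z)\leq\frac{T-t}{T-s}\,\varrho(s,z).
\]
Letting \(t\downarrow s\) yields \(\varrho_t(s,z)\leq-\varrho(s,z)/(T-s)\),
which is the inequality in \eqref{eq:singular}. Taking \(s=0\) gives
\(|\Omega(t,z)|\geq|\omega_0(z)|T^2(T-t)^{-2}\). By \eqref{eq:phase}, this
forces \(\omega_0(z)=0\).
\end{proof}

\section{Blowup from the expanding set}\label{sec:blowup}

\begin{lemma}\label{lem:set}
Let \(0<a<1\), and let \(Y\subset\T\) be a set of positive measure with
\(\mu=\int_Y|\omega_0|^{-a}\dd\theta<\infty\). If \(|\eta(t,Y)|\geq|Y|\) for
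all \(t<T_*\), then \(T_*\leq2\pi(\mu/|Y|)^{1/a}\).
\end{lemma}

\begin{proof}
Almost everywhere on \(Y\) we have \(J=|\Omega|^a|\omega_0|^{-a}\). H\"older's
inequality for the measure \(|\omega_0|^{-a}\dd\theta\) gives
\[
 |Y|\leq\int_YJ\dd\theta
 \leq\mu^{1-a}\left(\int_Y|\Omega|\,|\omega_0|^{-a}\dd\theta\right)^a .
\]
Therefore
\(\int_Y|\Omega|\,|\omega_0|^{-a}\dd\theta\geq\mu(|Y|/\mu)^{1/a}\) at every
time. By \eqref{eq:phase} and Tonelli's theorem, the time integral of the left
side is at most \(2\pi\mu\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
The set \(E\) is open and nonempty, since \(H\omega_0\) is nonzero and has
mean zero. If \(\theta\notin E\), then
\(\varrho_t(0,\theta)=-\frac12H\omega_0(\theta)\geq0\). Convexity gives
\(\varrho\geq1\), so \(J\leq1\) at this label for all times. Hence
\[
 |\eta(t,E)|=2\pi-\int_{\T\setminus E}J\dd\theta\geq|E|,
\]
and Lemma~\ref{lem:set} applies with \(Y=E\).
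\end{proof}

\section{Global regularity at a degenerate zero}\label{sec:global}

In view of Lemma~\ref{lem:singular}, it suffices to show that the zero in
\eqref{eq:sign} cannot be the singular particle. Note that \(\eta(t,0)=0\).
We put \(\gamma(t)=u_x(t,0)\).

\begin{proposition}\label{prop:core}
Let \(a>0\), and let \(\omega_0\in C^\infty(\T)\) be nonzero, have mean zero,
satisfy \eqref{eq:sign}, and have order at least \(1/a\) at the origin. Then
there is no finite \(T\in(0,T_*]\) such that
\begin{equation}\label{eq:contra}
 \gamma(t)\geq\frac2{T-t}\qquad(0\leq t<T).
\end{equation}
\end{proposition}

Throughout Subsections~\ref{sub:koebe}--\ref{sub:close}, \(\omega_0\) is as in
this proposition. Its order at the origin is at least \(\max\{1,1/a\}\), so
there is \(C_0\geq1\) with
\begin{equation}\label{eq:C0}
 \sup_{|\theta|\leq r}\bigl(|\omega_0(\theta)|+r|\omega_0'(\theta)|\bigr)
 \leq C_0r^{1/a}\qquad(0<r\leq1).
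\end{equation}
The constants \(C,c>0\) below depend only on \(a\) and \(C_0\).

\subsection{A Koebe lemma with a H\"older defect}\label{sub:koebe}

For a smooth function \(\eta\) on an interval, with \(J=\eta'>0\), define
\[
 \kappa(\theta,\theta')
 =\log\frac{J(\theta)J(\theta')(\theta-\theta')^2}
           {(\eta(\theta)-\eta(\theta'))^2}.
\]
This function is smooth and vanishes on the diagonal. The classical Koebe
principle assumes \(\kappa\geq0\). We need to allow an error.

\begin{lemma}\label{lem:koebe}
Suppose that \(\kappa(\theta,\theta')\geq-(|\theta-\theta'|/R)^{1/2}\) on an
interval \(I\) of length \(2R\). Then, with an absolute constant \(C\),
\[
 |\log J(\theta)-\log J(\theta')|\leq C(|\theta-\theta'|/R)^{1/2}
\]
on the concentric interval of length \(R\).
\end{lemma}

\begin{proof}
By an affine change of variable, take \(I=[-1,1]\). Fix \(|\theta|\leq1/2\),
and for \(0<h\leq1/2\) put
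\(\psi(h)=J(\theta)/(\eta(\theta+h)-\eta(\theta))\). Then
\[
 -\psi'(h)=h^{-2}e^{\kappa(\theta,\theta+h)}\geq h^{-2}-h^{-3/2}.
\]
Integrate over \([h,1/2]\) and use \(\psi(1/2)>0\). This gives
\(h\psi(h)\geq1-2h-2h^{1/2}\geq1-4h^{1/2}\). Writing \(J_Q\) for the average
of \(J\) over \(Q\), we have shown that
\[
 J(\theta)\geq(1-4h^{1/2})J_{[\theta,\theta+h]}.
\]
The same argument applies to \([\theta-h,\theta]\).

Let \(Q\subset[-1/2,1/2]\) be a closed interval of length \(h\leq1/64\).
Splitting \(Q\) at each of its points gives
\(\min_QJ\geq(1-4h^{1/2})J_Q\). The averages over the two halves of \(Q\)
obey this lower bound and have mean \(J_Q\). Each half \(Q'\) therefore
satisfies \(|J_{Q'}/J_Q-1|\leq4h^{1/2}\leq1/2\), and hence
\(|\log J_{Q'}-\log J_Q|\leq8h^{1/2}\). Summing along nested halves that
shrink to a point \(\theta\in Q\) gives
\(|\log J(\theta)-\log J_Q|\leq28h^{1/2}\). This proves the claim for
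\(|\theta-\theta'|\leq1/64\). In general, divide the interval between the two
points into at most \(64\) pieces.
\end{proof}

For the flow \(\eta(t,\cdot)\), equation \eqref{eq:flow} gives
\begin{equation}\label{eq:kappa-t}
 \kappa_t(t;\theta,\theta')=a\,\mathcal S[u_x],\qquad
 \mathcal S[\phi]=\phi(x)+\phi(x')-\frac2{x'-x}\int_x^{x'}\phi(y)\dd y,
\end{equation}
where \(x=\eta(t,\theta)\) and \(x'=\eta(t,\theta')\). The functional
\(\mathcal S\) is the error in the trapezoid rule. Thus
\begin{equation}\label{eq:trapezoid}
 |\mathcal S[\phi]|\leq2[\phi]_{1/2}|x-x'|^{1/2},\qquad
 \mathcal S[\phi]=\tfrac16|x-x'|^2\phi''(\bar x)
\end{equation}
for some \(\bar x\) between \(x\) and \(x'\), the second formula holding when
\(\phi\in C^2\).

\subsection{The mass and its dissipation}

Put \(P=\eta(t,p)\in(0,2\pi)\). Then \(\omega\leq0\) on \([0,P]\) and
\(\omega\geq0\) on \([P-2\pi,0]\). Define
\[
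 V(t,x)=-\int_0^x\omega(t,y)\dd y,\qquad M(t)=V(t,P)>0 .
\]
The function \(V\) is periodic. It increases from \(0\) to \(M\) on \([0,P]\)
and decreases back to \(0\) on \([P,2\pi]\). Define also
\begin{equation}\label{eq:D}
 D(t)=\frac1M\int_0^P\!\int_{P-2\pi}^0
 \frac{|\omega(x)|\,|\omega(y)|}{\sin((x-y)/2)}\dd y\dd x .
\end{equation}
Since \(\omega\) vanishes at \(0\) and \(P\), the integrand is bounded on
compact time intervals, and \(D\) is continuous.

\begin{lemma}\label{lem:mass}
We have \(D\geq M\) and
\[
 -\frac{1+a}{2\pi}D\leq\frac{M'}M\leq\frac{1+a}{2\pi}(\pi\gamma-D).
\]
\end{lemma}

\begin{proof}
Both arcs carry mass \(M\), so \(D\geq M\). Write the equation as
\(\omega_t+a(u\omega)_x=(1+a)u_x\omega\) and integrate over \([0,P]\). The
interaction of this arc with itself vanishes because \(H\) is skew-adjoint.
Thus, over the domain of integration in \eqref{eq:D},
\[
 M'=\frac{1+a}{2\pi}\iint|\omega(x)|\,|\omega(y)|\cot\frac{x-y}2\dd y\dd x .
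\]
The bound \(\cot\geq-1/\sin\) gives the first inequality. For the second, put
\(\alpha=x/2\) and \(\alpha'=-y/2\). These are positive, with
\(\alpha+\alpha'<\pi\). Since
\(\sin\alpha\sin\alpha'\leq\sin^2((\alpha+\alpha')/2)\),
\[
 \cot(\alpha+\alpha')+\frac1{\sin(\alpha+\alpha')}
 =\cot\frac{\alpha+\alpha'}2\leq\frac{\cot\alpha+\cot\alpha'}2 .
\]
Finally, the formula for \(H\omega(0)\) shows that
\[
 \iint|\omega(x)|\,|\omega(y)|(\cot\alpha+\cot\alpha')\dd y\dd x
 =2\pi\gamma M.\qedhere
\]
\end{proof}

\subsection{A shrinking interval of labels}

Assume from now on that \eqref{eq:contra} holds. Fix
\begin{equation}\label{eq:sigma}
 \sigma=\frac a{2(1+3\pi)},\qquad \xi=\frac\sigma{4(1+a)}.
\end{equation}
We will choose, in this order, a small \(\eps\leq1/(4C_0)\), a time \(t_0\)
close to \(T\), and a small radius \(r_0<\min\{1,p,2\pi-p\}\). The constants
\(C,c\) do not depend on these choices. For \(t_0\leq t<T\), set
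\begin{equation}\label{eq:r}
 \lambda=\sigma(\gamma+D),\qquad
 r(t)=r_0\exp\left(-\int_{t_0}^t\lambda\dd s\right),\qquad
 N=M^{1/(1+a)}.
\end{equation}
By \(M\leq D\) and \eqref{eq:contra},
\begin{equation}\label{eq:N}
 N\leq(\gamma+D)^{1/(1+a)}\leq\frac{\nu\lambda}\sigma,\qquad
 \nu=\left(\frac{T-t_0}2\right)^{a/(1+a)}.
\end{equation}

For a label with \(|\theta|<r(t)\), write \(d=r(t)-|\theta|\). For a pair of
such labels, write \(d=r(t)-\max\{|\theta|,|\theta'|\}\) and
\(\delta=|\theta-\theta'|\). The pair is \emph{admissible} at time \(t\) if
\(\delta\leq d/4\), and it is then admissible at all earlier times. We will
propagate the two bounds
\begin{align}
 \kappa(t;\theta,\theta')&\geq-(\delta/d)^{1/2}
   &&\hbox{for admissible pairs},\label{eq:H1}\\
 (rJ(t,\theta))^{1+1/a}&\leq\eps M(r/d)^{1/2}
   &&\hbox{for }|\theta|<r.\label{eq:H2}
\end{align}
The first controls the distortion of the flow. The second ensures that the
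interval carries only a small part of the mass.

In the next two lemmas the time is fixed. For \(|\theta_0|<r\), we use the
notation
\[
 d=r-|\theta_0|,\qquad x_0=\eta(\theta_0),\qquad
 \ell=J(\theta_0)d,\qquad A=(rJ(\theta_0))^{1/a}.
\]

\begin{lemma}[Estimates on a block]\label{lem:block}
Assume \eqref{eq:H1}, and let \(B=[\theta_0-d/2,\theta_0+d/2]\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have \(cJ(\theta_0)\leq J\leq CJ(\theta_0)\) on \(B\), and
\(\ell\leq C\).
\item We have \(u_x(x_0)\leq C(A+M/\ell)\).
\item Suppose that \(\beta\geq0\) and
\begin{equation}\label{eq:one-sided}
 V(y)\geq V(x_0)-\beta\dist(y,x_0)\qquad(y\in\T).
\end{equation}
Then \(\kappa_t(t;\theta,\theta_0)\geq-C(A+\beta)(|\theta-\theta_0|/d)^{1/2}\)
whenever \(|\theta-\theta_0|\leq d/4\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\theta_1\in B\) and \(d_1=r-|\theta_1|\in[d/2,3d/2]\). Every pair in
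\([\theta_1-d_1/9,\theta_1+d_1/9]\) is admissible, and
Lemma~\ref{lem:koebe} applies there with \(R=d_1/9\). A bounded number of the
resulting intervals cover \(B\), so
\[
 |\log J(\theta)-\log J(\theta')|\leq C(|\theta-\theta'|/d)^{1/2}
 \qquad(\theta,\theta'\in B).
\]
In particular, \(Q=\eta(B)\) has length comparable to \(\ell\). Since
\(|Q|\leq2\pi\), this proves (i). Together with \eqref{eq:flow} and
\eqref{eq:C0}, it also gives
\begin{equation}\label{eq:omega-block}
 |\omega(x)|\leq CA,\qquad
 |\omega(x)-\omega(x')|\leq CA(|x-x'|/\ell)^{1/2}\qquad(x,x'\in Q).
\end{equation}

Let \(Q'=\eta([\theta_0-d/4,\theta_0+d/4])\). Both components of
\(Q\setminus Q'\) have length at least \(c\ell\). We can therefore choose a
smooth cutoff \(0\leq\chi\leq1\) on \(\T\), supported in \(Q\) and equal to
one within distance \(c\ell/2\) of \(Q'\), with \(|\chi'|\leq C/\ell\) and
\(|\chi''|\leq C/\ell^2\). Put \(W=V-V(x_0)\) and \(h=(\chi W)'\). Since
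\(u_x=-HW'\), integration by parts gives
\begin{equation}\label{eq:split}
 u_x(x)=-Hh(x)+\frac1{4\pi}\int_\T
 \frac{(1-\chi(y))W(y)}{\sin^2((x-y)/2)}\dd y\qquad(x\in Q').
\end{equation}
By \eqref{eq:omega-block}, \(|W|\leq CA\ell\) on \(Q\). The function
\(h=-\chi\omega+\chi'W\) is thus supported in \(Q\) and satisfies
\([h]_{1/2}\leq CA\ell^{-1/2}\). It follows that
\[
 |Hh(x_0)|\leq C\int_0^{|Q|}[h]_{1/2}\,s^{-1/2}\dd s\leq CA,\qquad
 [Hh]_{1/2}\leq CA\ell^{-1/2}.
\]
Because \(|W|\leq M\), the integral in \eqref{eq:split} is at most
\(CM/\ell\). This proves (ii).

For \(y\) in the support of \(1-\chi\) and \(x\in Q'\), we have
\(\dist(x,y)\geq c\dist(x_0,y)\) and \(\dist(x_0,y)\geq c\ell\).
Consequently,
\[
 0\leq\partial_x^2\,\frac1{\sin^2((x-y)/2)}\leq\frac C{\dist(x_0,y)^4}.
\]
The positive part of \(W\) therefore makes a nonnegative contribution to
\(\mathcal S[u_x]\). Its negative part is bounded by \eqref{eq:one-sided}.
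Evaluating \(\mathcal S\) at \(x=\eta(\theta)\) and \(x_0\), and using
\eqref{eq:trapezoid}, we obtain
\[
 \mathcal S[u_x]\geq-CA\left(\frac{|x-x_0|}\ell\right)^{1/2}
 -C\beta|x-x_0|^2\int_{c\ell}^\infty s^{-3}\dd s .
\]
Now \(|x-x_0|/\ell\leq C|\theta-\theta_0|/d\leq C\), and (iii) follows from
\eqref{eq:kappa-t}.
\end{proof}

\begin{lemma}[Control of the opposite sign]\label{lem:opposite}
Assume \eqref{eq:H2}. Then \(A\leq Nr/d\), and \eqref{eq:one-sided} holds with
\[
 \beta=C_0Nr/d+4C_0\eps D .
\]
\end{lemma}

\begin{proof}
The reflection \(\omega(x)\mapsto-\omega(-x)\) preserves the equation, the
hypotheses, and the quantities \(\gamma,M,D\). We may thus assume
\(\theta_0\geq0\). Raising \eqref{eq:H2} to the power \(1/(1+a)\) gives
\((rJ(\theta))^{1/a}\leq Nr/d\) for \(0\leq\theta\leq\theta_0\). This bounds
\(A\). By \eqref{eq:C0}, it also gives
\begin{equation}\label{eq:sup-inner}
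 \sup_{[0,x_0]}|\omega|\leq C_0Nr/d .
\end{equation}
Integrating \eqref{eq:H2}, we find
\begin{equation}\label{eq:inner-mass}
 V(x_0)=\int_0^{\theta_0}|\Omega|J\dd\theta
 \leq\frac{C_0}r\int_0^r(rJ)^{1+1/a}\dd\theta
 \leq2C_0\eps M\leq\frac M2 .
\end{equation}

Let \(0<s\leq\pi\), and first take \(y=x_0-s\). If \(y\geq0\), then
\eqref{eq:sup-inner} gives \(V(x_0)-V(y)\leq C_0Nrs/d\). If \(y<0\), the same
bound follows from \(V(y)\geq0\) and \(x_0<s\).

Next take \(y=x_0+s\), and suppose that \(V(y)<V(x_0)\). Then \(y>P\), and
\(y^*=\min\{y,2\pi\}\) satisfies \(V(y^*)\leq V(x_0)\leq M/2\). Hence
\(|\omega|\) has mass at least \(M/2\) on each of \([x_0,P]\) and
\([P,y^*]\). A point of the first interval is within distance \(s\) of every
point of the second. For these pairs, the sine in \eqref{eq:D} is at most
\(s/2\), so \(D\geq M/(2s)\). By \eqref{eq:inner-mass},
\[
 V(x_0)-V(y)\leq2C_0\eps M\leq4C_0\eps Ds .\qedhere
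\]
\end{proof}

\subsection{Closing the estimates}\label{sub:close}

\begin{lemma}\label{lem:bootstrap}
The parameters \(\eps,t_0,r_0\) can be chosen so that \eqref{eq:H1} and
\eqref{eq:H2} hold for all \(t_0\leq t<T\).
\end{lemma}

\begin{proof}
We show that these bounds persist with their right sides multiplied by
\(1/2\). Call the resulting inequalities the \emph{improved} bounds.

On each compact time interval in \([0,T)\), the function \(J\) is bounded,
\(M\) is bounded below, and \(|\kappa|+|\kappa_t|\leq K\delta\) for some
\(K\). Also \(\delta\leq r_0(\delta/d)^{1/2}\) for admissible pairs. Whatever
the values of \(\eps\) and \(t_0\), the improved bounds therefore hold at
\(t_0\) if \(r_0\) is small enough. The quantities \(\delta/d\) and \(r/d\)
are nondecreasing in time at fixed labels. Hence, if the improved bounds hold
at some time, then \eqref{eq:H1} and \eqref{eq:H2} hold for a short time
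afterward. These inequalities also pass to limits from the left. It remains
to show that, if they hold on \([t_0,t_1]\), then the improved bounds hold
there.

\smallskip
\emph{The distortion bound.} Fix a pair that is admissible at \(t_1\), or at
an earlier time, and let \(\theta_0\) be its member of larger modulus. As long
as the pair is admissible, Lemmas~\ref{lem:block} and~\ref{lem:opposite},
together with \eqref{eq:N} and \(D\leq\lambda/\sigma\), give
\[
 \kappa_t\geq-C(N+\eps D)\frac rd\left(\frac\delta d\right)^{1/2}
 \geq-\frac{C(\nu+\eps)}\sigma\,\frac{\lambda r}d
       \left(\frac\delta d\right)^{1/2}.
\]
On the other hand, \(d'=-\lambda r\), so
\[
 \frac{\mathrm d}{\mathrm dt}\left(\frac\delta d\right)^{1/2}
 =\frac{\lambda r}{2d}\left(\frac\delta d\right)^{1/2}.
\]
Fix \(\eps\) with \(C\eps/\sigma\leq1/8\), and require
\(C\nu/\sigma\leq1/8\). Then \(\kappa+\frac12(\delta/d)^{1/2}\) is
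nondecreasing. It is nonnegative at \(t_0\), which proves the improved form of
\eqref{eq:H1}.

\smallskip
\emph{The Jacobian bound.} Fix a label \(\theta_0\). As long as
\(|\theta_0|<r\), put
\[
 G=\frac{(rJ(t,\theta_0))^{1+1/a}}M\left(\frac dr\right)^{1/2}.
\]
We know that \(G(t_0)\leq\eps/2\) and must show that this bound persists.

Suppose first that \(d\geq\xi r\). A number of blocks depending only on
\(\xi\) connects \(\theta_0\) to the origin. Lemma~\ref{lem:block}(i) thus
gives \(J(t,\theta_0)\leq CJ(t,0)\), and it shows that
\(\ell_0=rJ(t,0)\) is at most \(C\). Lemma~\ref{lem:block}(ii) at the origin
gives
\[
 \gamma\leq C(\ell_0^{1/a}+M/\ell_0)\leq C+CM/\ell_0 .
\]
For \(t_0\) close to \(T\), assumption \eqref{eq:contra} lets us absorb the
constant term, so \(\ell_0/M\leq C/\gamma\leq C(T-t_0)\). Consequently
\[
 G\leq C\ell_0^{1+1/a}/M\leq C(T-t_0)<\eps/2
\]
once \(t_0\) is close enough to \(T\).

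At any time when \(G\geq\eps/2\), we therefore have \(d<\xi r\). We also have
\(rJ(t,\theta_0)\geq(\eps M/2)^{a/(1+a)}\), whence
\(M/\ell\leq2\eps^{-1}Nr/d\). Lemma~\ref{lem:block}(ii),
Lemma~\ref{lem:opposite}, and \eqref{eq:N} now give
\[
 (1+a)u_x(x_0)\leq\frac C\eps\,\frac{Nr}d
 \leq\frac{C\nu}{\eps\sigma}\,\frac{\lambda r}d<\frac{\lambda r}{4d},
\]
provided that \(t_0\) is close enough to \(T\). By Lemma~\ref{lem:mass} and
\eqref{eq:sigma},
\[
 -\frac{M'}M\leq\frac{(1+a)\lambda}\sigma=\frac\lambda{4\xi}
 \leq\frac{\lambda r}{4d}.
\]
It follows that
\[
 \frac{G'}G=(1+a)u_x(x_0)-\frac{M'}M
 -\left(\frac12+\frac1a\right)\lambda-\frac{\lambda r}{2d}<0 .
\]
Thus \(G\) cannot rise above \(\eps/2\). This is the improved form of
\eqref{eq:H2}. All the conditions on \(\eps\) and \(t_0\) were independent of
\(r_0\) and \(t_1\), so the order of the choices is consistent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
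Suppose that \eqref{eq:contra} holds, and choose the parameters as in
Lemma~\ref{lem:bootstrap}. Put
\[
 L(t)=\log\frac1{r(t)},\qquad \Gamma(t)=\int_{t_0}^t\gamma\dd s .
\]
Let \(K\) denote constants that may depend on all the choices above, but not
on \(t\). We have \(J(t,0)=J(t_0,0)e^{a\Gamma}\), while
Lemma~\ref{lem:block}(i) gives \(rJ(t,0)\leq C\). Hence
\begin{equation}\label{eq:Gamma}
 a\Gamma\leq L+K .
\end{equation}
Since \(\gamma>0\), we have \(J(t,0)\geq1\). The bound \eqref{eq:H2} at the
origin then gives \(M\geq r^{1+1/a}\). Integrating the upper bound in
Lemma~\ref{lem:mass}, we obtain
\[
 \int_{t_0}^tD\dd s\leq\pi\Gamma+\frac{2\pi}{1+a}\log\frac{M(t_0)}{M(t)}
 \leq\pi\Gamma+\frac{2\pi}aL+K .
\]
Insert these estimates in the definition \eqref{eq:r} of \(r\). By the choice
of \(\sigma\),
\[
 L=L(t_0)+\sigma\left(\Gamma+\int_{t_0}^tD\dd s\right)
 \leq K+\sigma\,\frac{1+3\pi}a\,L=K+\frac L2 .
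\]
Thus \(L\) is bounded on \([t_0,T)\), and so is \(\Gamma\) by
\eqref{eq:Gamma}. But \eqref{eq:contra} implies that \(\Gamma(t)\to\infty\)
as \(t\uparrow T\), a contradiction.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that \(T_*<\infty\), and let \(z\) be the label given by
Lemma~\ref{lem:singular}. It is a zero of \(\omega_0\) with
\(H\omega_0(z)\geq2/T_*>0\), so \(z\in Z_0\). The datum takes both signs.
Hence \(Z_0\) is a closed interval in \((p-2\pi,p)\), and \eqref{eq:sign}
remains true with \(z\) in place of \(0\). Either \(Z_0=\{0\}\), or every
point of \(Z_0\) has infinite order. In both cases the order at \(z\) is at
least \(1/a\). After moving \(z\) to the origin, \eqref{eq:singular}
contradicts Proposition~\ref{prop:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translate so that the negative arc is \((0,p)\). Then \eqref{eq:sign} holds.
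The zero set of \(\omega_0\) has two components: \(Z_0\), which contains
\(0\), and \(Z_1\), which contains \(p\). The nonconstant function
\(V_0(x)=-\int_0^x\omega_0\) attains its maximum at every \(z\in Z_1\).
Integration by parts gives
\begin{equation}\label{eq:sink}
 H\omega_0(z)=\frac1{4\pi}\int_\T
 \frac{V_0(y)-V_0(z)}{\sin^2((z-y)/2)}\dd y<0\qquad(z\in Z_1).
\end{equation}
Part (ii) now follows from Theorem~\ref{thm:global}.

If \(ak<1\), then \(a<1\) and \(Z_0=\{0\}\). By \eqref{eq:sink}, the only
possible zero of \(\omega_0\) in the closure of \(E\) is the origin. Near it,
\(|\omega_0|^{-a}\) is comparable to the integrable function \(|x|^{-ak}\).
Theorem~\ref{thm:blowup} gives \(T_*<\infty\), and
Proposition~\ref{prop:local} shows that the vorticity is unbounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
We may assume that \(\omega_0\) is nonzero. Condition \eqref{eq:sign} holds
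with \(p=\pi\). The function \(H\omega_0\) is even, and \(H\omega_0(\pi)<0\)
as in \eqref{eq:sink}. The second assertion therefore follows from
Theorem~\ref{thm:global}.

If \(ak<1\), then \(a<1\), and \(|\omega_0|^{-a}\) is integrable on
\(Y=(0,\theta_0)\) for some \(\theta_0\in(0,\pi)\). The solution stays odd and
nonpositive on \((0,\pi)\). Integrating the Hilbert kernel gives
\[
 u(t,x)=\frac1\pi\int_0^\pi|\omega(t,y)|
 \log\left|\frac{\sin((x+y)/2)}{\sin((x-y)/2)}\right|\dd y\geq0
 \qquad(0<x<\pi).
\]
Hence \(|\eta(t,Y)|=\eta(t,\theta_0)\geq|Y|\), and Lemma~\ref{lem:set} gives
\(T_*<\infty\).
\end{proof}

\end{document}
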